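# On the degree and the local degree of a unipolar $\mathbb Q$-Fano variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an $n$-dimensional unipolar $\mathbb Q$-Fano variety of index $i$. A theorem of Ran asserts that the local degree $\delta(-K_X)$ is at most $\max(in,n+1)$ when $X$ is log-terminal, and at most $2n$ when $T_X$ is semistable. We show that this theorem is false as stated. There is a log-terminal tenfold with class group $\mathbb Z$, semistable tangent sheaf and $\delta(-K_X)\ge 21$, and semistability implies no bound linear in $n$. We give a short proof of both of Ran's bounds on the ordinary degree $(-K_X)^n$, with the index taken modulo torsion, and of bounds on $\delta(-K_X)$ that are quadratic in $n$.

**Contents**

Introduction

1. Preliminaries
2. Slopes of jet sheaves
3. Positivity of $T_X$
4. Conclusion of the estimates
5. Examples

## Introduction

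This note concerns the bounds for Fano varieties of Picard number 1 stated in [R]. We first fix the terminology. Varieties are complex, of dimension $n\ge2$. A normal projective variety $X$ is *$\mathbb Q$-Fano* if $-K_X$ is an ample $\mathbb Q$-Cartier divisor, and *unipolar* if its class group $\operatorname{Cl}(X)$ has rank 1. In that case $\operatorname{Cl}(X)/\text{torsion}$ has an ample generator $H$, and the *index* $i$ is defined by $-K_X\equiv iH$.

For an ample $\mathbb Q$-Cartier divisor $L$ and a smooth point $p$, put
$$\delta(L,p)=\sup\{\operatorname{ord}_p(s)/k:\ k>0,\ kL\text{ Cartier},\ 0\ne s\in H^0(kL)\}.$$
The *local degree* $\delta(L)$ is the infimum of these numbers over all smooth points. Counting conditions gives $L^n\le\delta(L)^n$.

The main theorem of [R] makes two assertions about a unipolar $\mathbb Q$-Fano variety:
$$\delta(-K_X)\le\max(in,n+1)\quad\text{if $X$ is log-terminal and 1-canonical,}\tag{0.1}$$
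$$\delta(-K_X)\le 2n\quad\text{if $T_X$ is semistable.}\tag{0.2}$$
Here *1-canonical* means that 1-forms on the smooth locus extend to a resolution. This is now known to follow from log-terminality [GKKP].

That theorem cannot be proved at full strength, because (0.2) is false.

**Theorem 1.** *Let $r\ge2$ and $m\ge1$ be integers such that $r$ divides $m+1$. There is a log-terminal $\mathbb Q$-Fano variety $X$ of dimension $n=r+\binom{m+r-1}{m}$, with $\operatorname{Cl}(X)=\mathbb Z$ and $T_X$ semistable, such that*
$$\delta(-K_X)\ \ge\ \frac{(r+1)m}{m+r+1}\,n .$$

For $r=2$ and $m=7$ this gives $n=10$ and $\delta(-K_X)\ge21$. The coefficient of $n$ tends to $r+1$ as $m\to\infty$, so no constant can replace the 2 in (0.2).

What we can prove in the positive direction is the following.

**Theorem 2.** *Let $X$ be an $n$-dimensional unipolar $\mathbb Q$-Fano variety of index $i$.*

*(i) If $X$ is log-terminal, then*
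$$(-K_X)^n\le\max\big(i(n-\tfrac1n),\,n+1\big)^n,\qquad \delta(-K_X)\le\max\big(i(n^2-1),\,n(n+1)\big).$$

*(ii) If $T_X$ is semistable, with no further condition on the singularities, then*
$$(-K_X)^n\le(n+1)^n,\qquad\delta(-K_X)\le n(n+1).$$

**Corollary 3.** *We have $(-K_X)^n\le\max(in,n+1)^n$ in case (i), and $(-K_X)^n\le(2n)^n$ in case (ii).*

These are the degree bounds announced in the abstract of [R], and the corollaries there use (0.1) and (0.2) only through them.

The status of (0.1) depends on how the index is defined. Our definition is that of Ran and Clemens [RC]. If divisibility of $K_X$ is instead taken in $\operatorname{Cl}(X)$ itself, as the wording of [R] suggests, then (0.1) and the resulting degree bound both fail (Example 5.4). With our definition we prove (0.1) only up to a factor of $n$. We do not know whether it holds exactly.

For smooth $X$, bounds on the degree go back to Campana, Nadel and Kollár–Miyaoka–Mori, who used rational curves (see [K]). Ran replaced these by slope estimates for sheaves of differential operators, and [RC] gives an account of the method that claims only degree bounds. One estimate common to both papers is incorrect (Example 5.5). Recently Lyu and Zhang [LZ] proved $(-K_X)^n\le(n+1)^n$ for Fano manifolds with semistable tangent bundle, by filtering a space of sections by order of vanishing. Bie and Yu [BY, Proposition 3.3] extended that argument to normal varieties and unstable tangent sheaves. The degree bounds in Theorem 2 also follow from their result and the known positivity of $T_X$, and we claim no novelty for the method. The new contribution is Theorem 1.

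The idea is that slopes control the *mean* order of vanishing of a linear system at a general point, whereas $\delta$ is the *largest* order. The mean suffices to bound the degree. Passing from the mean to the maximum costs a factor of at most $n+1$, and Theorem 1 shows that this factor cannot be bounded independently of $n$.

Section 1 lists the standard results we use. Section 2 bounds the mean order, Section 3 treats the positivity of $T_X$, and Section 4 deduces Theorem 2. Theorem 1 is proved in Section 5, which does not depend on Sections 2–4.

## 1. Preliminaries

### 1.1 Jets

Let $X^\circ$ be the smooth locus of a normal projective variety $X$, and write $\Omega=\Omega^1_{X^\circ}$. The bundles of principal parts of a line bundle $L$ on $X^\circ$ fit into exact sequences
$$0\to \operatorname{Sym}^j\Omega\otimes L\to P^j(L)\to P^{j-1}(L)\to0\qquad(j\ge0,\ P^{-1}=0).\tag{1.1}$$

### 1.2 Slopes

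Fix a polarization of $X$. Degrees and slopes depend only on what happens in codimension 1, so they make sense for sheaves on $X^\circ$. We write $\mu_{\max}(E)$ for the largest slope of a nonzero subsheaf of a torsion-free sheaf $E$. When $X$ is unipolar we normalize by $\deg H=1$, so that all degrees are integers.

On a normal complex projective variety, a tensor product of slope-semistable sheaves is slope-semistable modulo torsion [HL, Theorem 3.1.4]. Apply this to the Harder–Narasimhan quotients of $\Omega$. Since $\operatorname{Sym}^j\Omega$ is a summand of $\Omega^{\otimes j}$, we get
$$\mu_{\max}(\operatorname{Sym}^j\Omega)\le j\,\mu_{\max}(\Omega).\tag{1.2}$$

### 1.3 Log-terminal singularities

We use four standard facts.

**(a)** If $X'\to X$ is a finite surjection of normal varieties that is étale in codimension 1, then $X'$ is log-terminal if and only if $X$ is [KM, Proposition 5.20].

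**(b)** If $Y$ is a resolution of a log-terminal $\mathbb Q$-Fano variety, then $H^a(Y,\mathcal O_Y)=0$ for $a>0$. This combines Kawamata–Viehweg vanishing with the rationality of the singularities [KM, Theorems 2.70 and 5.22].

**(c)** A regular $a$-form on the smooth locus of a log-terminal variety extends to a log resolution [GKKP, Theorem 1.4].

**(d)** On a projective log-terminal variety, a $\mathbb Q$-Cartier reflexive subsheaf of rank 1 of $(\Omega_X^a)^{**}$ has Kodaira–Iitaka dimension at most $a$. This is Bogomolov–Sommese vanishing [GKKP, Theorem 7.2].

## 2. Slopes of jet sheaves

In this section $X$ is any polarized normal projective variety with $\mu:=-\mu_{\max}(\Omega)>0$. Let $L$ be an ample Cartier divisor and put
$$\lambda=\deg L/\mu .$$
Fix a very general point $p\in X^\circ$. Let $h(k)=h^0(kL)$, and let $h(k,j)$ be the dimension of the space of sections of $kL$ vanishing to order at least $j$ at $p$.

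### 2.1 The mean order of vanishing

The next lemma and its proof are due to Lyu and Zhang [LZ, Lemma 2.3]; see also [BY, §3].

**Lemma 2.1.** *For every $k\ge1$ we have $\sum_{j\ge1}h(k,j)\le\lambda k\,h(k)$.*

*Proof.* On $X^\circ$, let $F_j$ be the kernel of the jet map $H^0(kL)\otimes\mathcal O\to P^{j-1}(kL)$. Since $p$ is very general, $F_j$ has rank $h(k,j)$. In particular $F_j=0$ for large $j$. By (1.1), $F_j/F_{j+1}$ embeds in $\operatorname{Sym}^j\Omega\otimes\mathcal O(kL)$. As $F_0$ is trivial, (1.2) gives
$$0=\sum_{j\ge0}\deg(F_j/F_{j+1})\le\sum_{j\ge0}\big(h(k,j)-h(k,j+1)\big)(k\deg L-j\mu).$$
The right side equals $k\,h(k)\deg L-\mu\sum_{j\ge1}h(k,j)$. ∎

### 2.2 The degree and the local degree

We now bound the same sum from below in two ways. Both are familiar from K-stability: the first is Fujita's [F], and the second is the usual comparison of mean and maximal vanishing order (see [BJ]).

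**Proposition 2.2.** *We have $L^n\le\big(\frac{n+1}{n}\lambda\big)^n$ and $\delta(L)\le(n+1)\lambda$.*

*Proof.* Write $L^n=v^n$ with $v>0$, so that $h(k)\sim v^nk^n/n!$. Counting Taylor coefficients gives
$$h(k,j)\ge h(k)-\binom{n+j-1}{n}.$$
Sum this over $1\le j\le vk$, apply Lemma 2.1, divide by $k^{n+1}/n!$, and let $k\to\infty$. The result is
$$v^{n+1}-\frac{v^{n+1}}{n+1}\le\lambda v^n,$$
which is the first assertion.

Next let $0\neq s\in H^0(eL)$ have order $m\ge1$ at $p$. For $1\le a\le k$, multiplication by $s^a$ shows that $h(ke,j)\ge h((k-a)e)$ whenever $(a-1)m<j\le am$. By Lemma 2.1,
$$m\sum_{b=0}^{k-1}h(be)\le\lambda ke\,h(ke).$$
The left side is asymptotic to $mk\,h(ke)/(n+1)$. Hence $m/e\le(n+1)\lambda$. ∎

Both inequalities are homogeneous in $L$, so they also hold for ample $\mathbb Q$-Cartier divisors.

## 3. Positivity of $T_X$

The following is the positivity statement of [R, §3] without the 1-canonical hypothesis. It is known (see [BY, §2.1]), and we include a short proof.

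**Proposition 3.1.** *Let $X$ be a log-terminal unipolar $\mathbb Q$-Fano variety. If $F\subset\Omega$ has rank $a$ with $0<a<n$, then $\deg F\le-1$.*

*Proof.* The determinant of $F$ extends to a reflexive subsheaf $A\subset(\Omega_X^a)^{**}$ of rank 1. Since $X$ is unipolar, $A$ is $\mathbb Q$-Cartier. If $\deg A>0$, then $A$ is ample, contrary to 1.3(d).

If $\deg A=0$, then $A$ is a torsion class. The associated cyclic cover $X'\to X$ is étale over $X^\circ$ and trivializes $A$. By 1.3(a), $X'$ is again a log-terminal $\mathbb Q$-Fano variety, and its smooth locus carries a nonzero $a$-form. By 1.3(c) the form extends to a log resolution $Y$ of $X'$. Hodge symmetry gives $H^a(Y,\mathcal O_Y)\ne0$, contrary to 1.3(b).

So $\deg F=\deg A$ is a negative integer. ∎

## 4. Conclusion of the estimates

*Proof of Theorem 2.* Take $L=-K_X$, which has degree $i$.

In case (i), a nonzero subsheaf of $\Omega$ of rank less than $n$ has slope at most $-1/(n-1)$, by Proposition 3.1. A subsheaf of rank $n$ has slope at most $-i/n$. Thus $\mu>0$ and
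$$\lambda=i/\mu\le\max\big(i(n-1),\,n\big).$$
In case (ii), $\Omega$ is semistable, so $\mu=i/n$ and $\lambda=n$. In both cases Proposition 2.2 gives the stated bounds. ∎

Corollary 3 follows at once.

## 5. Examples

Subsections 5.1–5.3 prove Theorem 1. In the case $r=2$, $m=7$, the variety is the quotient $\mathbb P(1^6,3^8)/\!/SL_2$, which parametrizes three vectors in $\mathbb C^2$ together with a binary form of degree 7.

### 5.1 The varieties

Define the integer $w$ by $rw=m+r+1$. Let $V=\mathbb C^r$ and $G=GL(V)$. Let $S$ be the space of forms of degree $m$ on $V$, with the action
$$(Ag)(v)=(\det A)^w\,g(A^{-1}v).$$
Put $M=V^{\oplus(r+1)}\oplus S$, and write its points as $(v_0,\dots,v_r,g)$.

Say that a representation of $G$ has *weight* $e$ if each scalar $t\in G$ acts as $t^e$. Thus $V$ has weight $1$, the character $\det$ has weight $r$, and $S$ has weight $rw-m=r+1$. The weights occurring in $M$ are positive. Therefore:
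$$\text{a nonzero equivariant polynomial map from $M$ to a representation of weight $e$ has } e\ge0,\tag{5.1}$$
and such a map is constant if $e=0$.

Let $R=\mathbb C[M]^{SL(V)}$, a finitely generated normal domain. It is graded by the spaces $R_d$ of equivariant polynomial maps $M\to\det^d$. By (5.1), $R_0=\mathbb C$ and $R_d=0$ for $d<0$. So
$$X=\operatorname{Proj}R$$
is a normal projective variety.

Let $x_j\in R_1$ be the determinant of the vectors $v_0,\dots,v_r$ with $v_j$ omitted. Let $M^\circ\subset M$ and $U\subset X$ be the open sets where some $x_j$ is nonzero.

Where $x_0\ne0$, a unique element of $G$ carries $v_1,\dots,v_r$ to the standard basis. This part of $M$ is therefore $G\times(V\oplus S)$, and the corresponding chart of $X$ is
$$\{x_0\ne0\}=V\oplus S\cong\mathbb A^n,\qquad n=r+\binom{m+r-1}{m}.\tag{5.2}$$
The same applies to each $x_j$. Hence $U$ is smooth and $M^\circ\to U$ is a principal $G$-bundle. A representation $Z$ of $G$ defines a vector bundle $[Z]$ on $U$, whose sections are the equivariant maps $M^\circ\to Z$.

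**Lemma 5.1.** *The complements $M\setminus M^\circ$ and $X\setminus U$ have codimension at least 2. We have $\operatorname{Cl}(X)=\mathbb ZH$, where $H$ is an ample $\mathbb Q$-Cartier class restricting to $[\det]$ on $U$. The variety $X$ is log-terminal.*

*Proof.* The polynomials $x_0$ and $x_1$ are irreducible and not proportional, which gives the claim for $M$. It also shows that $x_0R=R\cap x_0\mathbb C[M]$ is a prime ideal not containing $x_1$. So $x_0$ cuts out a prime divisor $H\subset X$, and $X\setminus U$ is a proper closed subset of $H$.

Since $X\setminus H\cong\mathbb A^n$, the class of $H$ generates $\operatorname{Cl}(X)$. On $U$ it is the class of $\mathcal O_X(1)=[\det]$. For sufficiently divisible $e$, the sheaf $\mathcal O_X(eH)$ is therefore the ample line bundle $\mathcal O_X(e)$.

It remains to check log-terminality, which is not needed to contradict (0.2). The invariants of a reductive group acting linearly have rational singularities [Bo], so $\operatorname{Spec}R$ does. The ring $R$ is also factorial, because $SL(V)$ is connected and has no nontrivial characters. Hence $\operatorname{Spec}R$ is Gorenstein with rational singularities, and so it is canonical [KM, Corollary 5.24].

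For $0\ne f\in R_e$ with $e>0$, let $Y=\{f=1\}\subset\operatorname{Spec}R$. The map $\mathbb C^*\times Y\to\operatorname{Spec}R$ is étale, so $Y$ is canonical. The chart $\{f\neq0\}$ of $X$ is the quotient of $Y$ by the $e$-th roots of unity. These act freely over $U$, because the $x_j$ have degree 1. Now apply 1.3(a). ∎

### 5.2 The tangent sheaf

**Lemma 5.2.** *We have $-K_X=\frac{n(r+1)}{r}H$, and $T_X$ is semistable.*

*Proof.* At a point of $M^\circ$ the vectors $v_j$ define a surjection $\mathbb C^{r+1}\to V$. Taking its kernel gives a map $\pi:U\to\mathbb P^r$, which exhibits $U$ as the total space of a vector bundle with fibre $S$. The relative tangent bundle is $[S]$.

The universal quotient bundle $Q$ on $\mathbb P^r$ satisfies $\pi^*Q=[V]$ and $T_{\mathbb P^r}=Q\otimes\det Q$. We obtain an exact sequence
$$0\to[S]\to T_U\to[V\otimes\det]\to0 .\tag{5.3}$$
Both $S$ and $V\otimes\det$ have weight $r+1$; this is the reason for the choice of $w$. So $\det T_U$ comes from the character of weight $n(r+1)$, namely $\det^{n(r+1)/r}$. This gives the formula for $-K_X$, and $T_X$ has slope $(r+1)/r$.

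Let $F\subset T_U$ have rank $a>0$ and determinant $dH$. Then $\bigwedge^aT_U\otimes[\det^{-d}]$ has a nonzero section. By (5.3), this bundle has a filtration whose quotients are of the form $[Z]$, with
$$Z=\textstyle\bigwedge^bS\otimes\bigwedge^{a-b}(V\otimes\det)\otimes\det^{-d}.$$
Each such $Z$ has weight $a(r+1)-rd$, and one of the bundles $[Z]$ must have a nonzero section. That section is an equivariant map $M^\circ\to Z$, and it extends to $M$ by Lemma 5.1. By (5.1), $a(r+1)-rd\ge0$. Thus $F$ has slope $d/a\le(r+1)/r$. ∎

### 5.3 Sections of high order

**Lemma 5.3.** *We have $\delta(H)\ge m/w$.*

*Proof.* For $c=(c_1,\dots,c_r)\in\mathbb C^r$, define
$$s_c(v_0,\dots,v_r,g)=g(v_0-c_1v_1-\dots-c_rv_r).$$
Acting by $A\in G$ multiplies this by $(\det A)^w$. So $s_c\in R_w$ is a nonzero section of $wH$. In the chart (5.2), with coordinates $(z,g)$, it is the function $g(z-c)$. This vanishes to order at least $m$ at every point with $z=c$.

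Thus at every point of the chart, some nonzero section of $wH$ has order at least $m$. The set of smooth points with this property is closed in $X^\circ$, being the locus where the bundle map $H^0(wH)\otimes\mathcal O\to P^{m-1}(wH)$ is not injective on fibres. It is therefore all of $X^\circ$. Taking powers of these sections proves the lemma. ∎

*Proof of Theorem 1.* By Lemmas 5.1 and 5.2, $X$ is a log-terminal $\mathbb Q$-Fano variety with class group $\mathbb Z$ and semistable tangent sheaf. By Lemma 5.3,
$$\delta(-K_X)\ge\frac{n(r+1)}{r}\cdot\frac mw=\frac{(r+1)m}{m+r+1}\,n.\qquad∎$$

For $r=2$ and $m=7$ we have $w=5$, $n=10$ and $-K_X=15H$. The cube $s_c^3$ is then an anticanonical section vanishing to order at least 21 wherever $z=c$.

### 5.4 Two further examples

**Example 5.4 (torsion and the index).** Let $X$ be the quotient of $\mathbb P(1,1,123)$ by the fifth roots of unity, acting by $(x,y,z)\mapsto(x,\zeta y,\zeta z)$. This is a toric surface, so it is log-terminal, and it is 1-canonical by 1.3(c).

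The coordinates have degrees $(1,0)$, $(1,1)$ and $(123,1)$ in $\mathbb Z\oplus\mathbb Z/5$. Any two of these generate the group, so the action on $\mathbb C^3$ defining $X$ is free in codimension 1. Hence
$$\operatorname{Cl}(X)=\mathbb Z\oplus\mathbb Z/5,\qquad -K_X=(125,2).$$
This class is not divisible in $\operatorname{Cl}(X)$ by any integer greater than 1. If the index were defined by such divisibility, (0.1) would give $\delta(-K_X)\le3$ and $K_X^2\le9$. In fact $K_X^2=125^2/(5\cdot123)>25$.

**Example 5.5 (the estimate that fails).** For a generically positive sheaf $E$, both [R, Lemma 2.2] and [RC, §7] assert that the sheaf of first-order differential operators satisfies
$$\mu_{\min}\big(D^1(E,\mathcal O)\big)\ge\mu_{\min}(E^*)+b .$$
Here $\mu_{\min}$ is the least slope of a nonzero torsion-free quotient, and $b$ is a constant depending on $X$. For $X=\mathbb P^2$, either paper's definition gives $b\ge3/4$.

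Take $E=T_{\mathbb P^2}(-1)$, which is stable of slope $1/2$. The right side is then at least $1/4$. But applying operators to a nonzero global section of $E$ gives a nonzero $\mathcal O$-linear map $D^1(E,\mathcal O)\to\mathcal O$. So the left side is at most $0$.

## References

Statements in [R] and [RC] are cited from the arXiv versions.

[BY] Bie, P., Yu, Z.: 'Sharp anticanonical volume bounds for Gorenstein Fano fourfolds of Picard number one', arXiv:2610.09419.

[BJ] Blum, H., Jonsson, M.: 'Thresholds, valuations, and K-stability', Adv. Math. **365** (2020), 107062.

[Bo] Boutot, J.-F.: 'Singularités rationnelles et quotients par les groupes réductifs', Invent. Math. **88** (1987), 65–68.

[F] Fujita, K.: 'Optimal bounds for the volumes of Kähler–Einstein Fano manifolds', Amer. J. Math. **140** (2018), 391–414.

[GKKP] Greb, D., Kebekus, S., Kovács, S., Peternell, T.: 'Differential forms on log canonical spaces', Publ. Math. IHÉS **114** (2011), 87–169.

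[HL] Huybrechts, D., Lehn, M.: *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge 2010.

[K] Kollár, J.: *Rational curves on algebraic varieties*, Springer 1996.

[KM] Kollár, J., Mori, S.: *Birational geometry of algebraic varieties*, Cambridge 1998.

[LZ] Lyu, K., Zhang, K.: 'Quantized volume comparison for Fano manifolds, II', arXiv:2608.17397.

[R] Ran, Z.: 'On semipositivity of sheaves of differential operators and the degree of a unipolar $\mathbb Q$-Fano variety', arXiv:math/9811022.

[RC] Ran, Z., Clemens, H.: 'A new method in Fano geometry', arXiv:math/0001120.
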